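\documentclass[envcountsame,runningheads,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{paralist}

\begin{document}
\mainmatter
\title{Implementing the Lexicographic Maxmin Bargaining Solution on the Full Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Implementing the Lexicographic Maxmin Solution on the Full Domain}
\institute{}
\maketitle

\begin{abstract}
Goel and Krishnaswamy implemented the lexicographic maxmin bargaining solution for $n$ players in subgame perfect equilibrium. Their mechanism has $O(n^2\log n)$ rounds and assumes that each player's favorite outcome leaves nothing to the others. They asked whether bargaining solutions can be implemented without this assumption, and expected a negative answer. We show that they can. Our mechanism has perfect information, uses no transfers, and implements the lexicographic maxmin solution wherever it is defined. Every play has at most $13n$ moves, and there is always an equilibrium that ends after $n$ moves. No mechanism can do with fewer than $n$. The method extends to every Pareto optimal, strictly individually rational solution, and to the $n$-player Kalai-Smorodinsky solution.
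\end{abstract}

\section{Introduction}
In a bargaining problem, a group has to agree on an outcome, and a fixed status quo prevails if it does not. A bargaining solution says which agreement is fair. The classical proposals are those of Nash \cite{nash} and of Kalai and Smorodinsky \cite{ks}. With three or more players, the latter may be Pareto dominated. The lexicographic maxmin solution, characterized by Imai \cite{imai}, repairs this defect: it makes the smallest relative gain as large as possible, then the second smallest, and so on.

An arbitrator who does not know the players' utilities cannot compute any of these solutions. If the players know one another's utilities, she can instead try to \emph{implement} a solution, by designing a game whose subgame perfect equilibria all lead to it. Moulin \cite{moulin} did this for the Kalai-Smorodinsky solution, and Howard \cite{howard} for the Nash solution. Goel and Krishnaswamy \cite{gk} did it for the lexicographic maxmin solution.

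Like Moulin, Goel and Krishnaswamy rely on a \emph{surplus-grabbing assumption}: in any player's best individually rational outcome, all the others get their status quo utility. This is reasonable when a private good is divided. It fails when two players share an interest, as they typically do when a budget, a location or a policy is chosen. The main open problem of \cite{gk} is to implement the various bargaining solutions, the lexicographic maxmin solution among them, without the assumption, or to prove this impossible. Its authors leaned towards impossibility.

We solve the problem affirmatively. Three features of our mechanism stand out.
\begin{enumerate}
\item It works at every utility profile at which the solution is defined. The arbitrator need not even know which outcomes are individually rational.
\item Its length is linear in the number of players, which is optimal.
\item The players move one at a time, and every equilibrium, pure or mixed, gives exactly the desired utilities.
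\end{enumerate}
The cost is in the messages. A player announces a whole utility profile, whereas in \cite{gk} she names outcomes and vectors of $n$ numbers.

\section{A summary of results and techniques}
Our main result (Theorem \ref{thm:main}) implements the lexicographic maxmin solution on the full domain with at most $13n$ moves. Theorem \ref{thm:general} implements every solution that is Pareto optimal and gives each player a strictly positive gain. It needs $O(n\log(2/\kappa))$ moves if each player always gets a fraction $\kappa$ of her largest possible gain. Theorem \ref{thm:limits} shows that $n$ moves are necessary, and that strict positivity cannot be dropped. Appendix \ref{app:ks} treats the Kalai-Smorodinsky solution.

The design has two stages. In Section \ref{sec:inner}, the arbitrator holds a finite list of profiles, one of which is true, and we build a finite game that is right at all of them. A game that is right at $k$ profiles is obtained by merging games that are right at $k-1$. For the lexicographic maxmin solution, a merge costs two moves. The resulting games are only approximately right, but a final unanimity vote makes them exact.

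In Section \ref{sec:outer}, the players supply the list. Any one of them can force the desired outcome by telling the truth, so no other outcome survives in equilibrium. The remaining difficulty is that an equilibrium has to exist. After a sequence of lies, the last speaker faces a discontinuous optimization problem, which need not have a solution. We therefore let her claim a \emph{prize}, her best individually rational outcome, if she alone tells the truth. No further lie can do better.

\section{The bargaining problem: Model and Definitions}
There are $n\ge2$ players and a finite set $A$ of alternatives. Let $P(A)$ be the set of lotteries over $A$, and $s^*\in P(A)$ the status quo. We take $s^*$ as the origin. Thus $0$ denotes $s^*$, and for $\alpha+\alpha'\le1$ the lottery $\alpha l+\alpha' l'$ puts the remaining probability on $s^*$.

A \emph{profile} $\theta$ assigns to each player $i$ an expected utility function $U_i^\theta$ with $U_i^\theta(s^*)=0$. We say that $l$ \emph{pays} $U^\theta(l)=(U_1^\theta(l),\dots,U_n^\theta(l))$ at $\theta$. We write $y\gg v$ if $y_i>v_i$ for all $i$. A lottery is \emph{individually rational} (IR) at $\theta$ if $U^\theta(l)\ge0$, and \emph{strictly IR} if $U^\theta(l)\gg0$.

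Relative gains are defined exactly when each player strictly gains from some IR lottery. We then normalize so that
\begin{equation}\label{eq:norm}
\max\{U_i^\theta(l): l\text{ is IR at }\theta\}=1\qquad\text{for all }i.
\end{equation}
A lottery attaining this maximum is an \emph{ideal lottery} of $i$. The \emph{full domain} is the set of all profiles satisfying \eqref{eq:norm}.

A \emph{solution} on a subset $\Theta$ of the full domain is a map $f:\Theta\to P(A)$. We write $x^\theta=U^\theta(f(\theta))$. The solution is \emph{admissible} if $f(\theta)$ is Pareto optimal and strictly IR at every $\theta$.

A \emph{mechanism} is a game tree of perfect information that does not depend on the profile. Its plays are finite and its leaves are lotteries. Chance nodes with finitely many branches are allowed, although the main theorem does not need them (Remark \ref{rem:chance}). The \emph{length} of a mechanism is the supremum of the number of player moves in a play. \emph{Equilibrium} means subgame perfect equilibrium. Players may randomize, provided the induced lotteries are well defined.

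\begin{definition}[Implementation]
A mechanism implements $f$ if, at every $\theta\in\Theta$, it has a pure equilibrium and all its equilibria pay $x^\theta$.
\end{definition}

\subsection{Lexicographic maxmin solution}
Sort each payoff vector in increasing order. The \emph{lexicographic maxmin solution} selects a lottery whose sorted vector is lexicographically largest. Its payoff vector is unique (see \cite{gk}). We need one property of it. This is the max-min fairness condition from networking \cite{bg}, a close relative of the disagreement dominance lemma of \cite{gk}.

\begin{lemma}\label{lem:fair}
Let $x$ be the lexicographic maxmin payoff vector at some profile. Then $x_i\ge1/n$ for all $i$. If a lottery pays $y$ and $y_j>x_j$, then $y_i<x_i\le x_j$ for some player $i$. In particular, the solution is admissible.
\end{lemma}
\begin{proof}
The average of $n$ ideal lotteries, one for each player, gives everybody at least $1/n$. For the second claim, let $L=\{i:x_i\le x_j\}$ and suppose that $y_i\ge x_i$ for all $i\in L$. For small $\varepsilon>0$, the $|L|$ smallest coordinates of $(1-\varepsilon)x+\varepsilon y$ are still those in $L$. None of them has decreased and one has increased. This contradicts the choice of $x$. \qed
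\end{proof}

\subsection{Comparison with previous work}
The mechanisms of \cite{moulin,gk} deter inflated promises with a threat. A player who was promised utility $p$ may reject the proposal and become dictator with probability $p$. Under the surplus-grabbing assumption, this leaves the proposer with nothing. Without it, the threat can turn into a reward.

\begin{example}
Let the alternatives other than $s^*$ pay $(1,1,0)$ and $(0,0,1)$. The lexicographic maxmin solution pays $(\frac12,\frac12,\frac12)$. If player 1 promises $0.9$ to player 2, and player 2 carries out her threat, then both get $0.9$.
\end{example}

Moulin's approach was extended by Miyagawa \cite{miyagawa} (with a correction by Hagiwara \cite{hagiwara}) and by Samejima \cite{samejima}. As explained in \cite{gk}, these extensions do not cover the lexicographic maxmin solution. Howard's mechanism \cite{howard} does without the assumption, but is specific to the Nash solution. More recently, Peitler \cite{peitler} implemented the set of strictly IR relative utilitarian optima, using a version of the assumption and simultaneous proposals. Echenique and N\'u\~nez \cite{en} implemented a two-player maxmin rule in which utility is measured by the size of lower contour sets.

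General conditions for subgame perfect implementation are given in \cite{mr,as,vartiainen}. The general mechanisms there use simultaneous moves and integer games, and the simple sequential mechanisms of \cite{mr} use transfers. For finite games of perfect information, Herrero and Srivastava \cite{hs} study exact implementation in finite environments. Glazer and Perry \cite{gp}, building on Abreu and Matsushima \cite{am}, obtain approximate implementation. From this literature we borrow the announcement of profiles, the testing of an announcement by a preference reversal, the use of small probabilities, and the idea of rewarding a successful challenger. Our induction over sets of profiles follows the pattern of the Baker--Pixley interpolation theorem \cite{bp}.

\section{Implementing a solution on a finite list of profiles}\label{sec:inner}
Throughout this section, $f$ is admissible and $\Sigma\subseteq\Theta$ is finite. For each $\phi\in\Theta$, fix an ideal lottery $w^\phi$ of player $n$, called the \emph{prize}. If $x_n^\phi=1$, we take $w^\phi=f(\phi)$.

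\subsection{Plans}
A \emph{plan} is a map $g:\Sigma\to P(A)$, and we write $g_i(\psi)=U_i^\psi(g(\psi))$. Lotteries are viewed as constant plans. A plan $g$ is \emph{correct} at $\psi$ if $g(\psi)$ pays $x^\psi$ at $\psi$. A plan is \emph{spanned} by $g$ and $h$ if its value at each $\psi$ lies in the convex hull of $0$, $g(\psi)$ and $h(\psi)$.

Call a finite mechanism \emph{strict} if backward induction meets no ties at any $\psi\in\Sigma$. Its unique equilibrium outcomes then form a plan. Let $C_d$ be the closure of the set of plans of strict mechanisms of length at most $d$. The sets $C_0\subseteq C_1\subseteq\cdots$ are compact and contain the constant plans. They are convex, since two mechanisms can be joined by a chance node.

\begin{lemma}[Choice]\label{lem:choice}
Let $g,h\in C_d$ and let $i$ be a player. There is a plan $[g,h]_i\in C_{d+1}$ whose value at each $\psi$ is one of $g(\psi),h(\psi)$ that is best for $i$ at $\psi$. At any one profile, we may prescribe how a tie is broken.
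\end{lemma}
\begin{proof}
Say a tie at $\phi$ should go to $g$. No $U_i^\psi$ vanishes identically, so there is a lottery $z$ with $U_i^\phi(z)>0$ and $U_i^\psi(z)\ne0$ for all $\psi\in\Sigma$. Take strict mechanisms $G,H$ of length at most $d$ whose plans are within $\varepsilon^2$ of $g,h$. Replace each leaf $l$ of $G$ by $(1-\varepsilon)l+\varepsilon'z$, and each leaf $l$ of $H$ by $(1-\varepsilon)l$. Both remain strict.

Now let $i$ choose between the two. For all but finitely many $\varepsilon'\in(\varepsilon/2,\varepsilon)$, she faces no tie. If $g_i(\phi)=h_i(\phi)$ and $\varepsilon$ is small, she chooses $G$ at $\phi$. Let $\varepsilon\to0$ along a sequence on which her choice at each profile is constant. \qed
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(A)]
\item If $l$ is IR at $\phi$, some plan in $C_n$ is IR at every profile and equals $l$ at $\phi$.
\item If $|\Sigma|\le n$, then for each $i$ there is a plan $e^i\in C_{2n}$ with $e^i_i(\psi)=1$ and $0\le e^i_j(\psi)\le1$ for all $j$ and $\psi$.
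\item For $\theta\ne\phi$ and any player $i$, the vectors $(c_i(\theta),c_i(\phi))$ with $c\in C_1$ span $\mathbb R^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(A) Starting from $l$, apply $[\,\cdot\,,0]_k$ for $k=1,\dots,n$, breaking ties at $\phi$ against $0$.

(B) For each $\psi$, apply (A) to an ideal lottery of $i$ at $\psi$. Let $i$ pick among the resulting plans by $|\Sigma|-1$ binary choices. The bounds follow from \eqref{eq:norm}.

(C) For some player $k$, the function $U_k^\theta$ is not a positive multiple of $U_k^\phi$; otherwise \eqref{eq:norm} would give $\theta=\phi$. So there are lotteries $l,l'$ such that $k$ strictly prefers $l$ at $\theta$ and $l'$ at $\phi$. After a small perturbation, we also have $U_i^\phi(l)\ne U_i^\phi(l')$. The vectors of the plans $[l,l']_k$ and $l$ then differ by a nonzero multiple of $(0,1)$. The vector of the constant plan $f(\theta)$ has a nonzero first coordinate. \qed
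\end{proof}

\subsection{Shrinking a plan at one profile}
The next lemma takes over the role of the surplus-grabbing assumption. It moves the outcome at one profile towards the status quo and leaves the outcome at another untouched. Its cost does not depend on how close the two profiles are.

\begin{lemma}[Shrinking]\label{lem:shrink}
Let $\theta\ne\phi$, let $g,h\in C_d$ with $d\ge1$, and let $\beta\in[\frac12,1)$. Suppose that players $i,j$ satisfy
\begin{align}
&h_i(\theta)<g_i(\theta),\qquad 0\le g_j(\theta)<h_j(\theta),\label{eq:theta}\\
&h_i(\phi)\ge0,\qquad h_j(\phi)>0,\qquad \beta g_j(\phi)\le(1-\beta)h_j(\phi).\label{eq:phi}
\end{align}
Put $\nu=1-\beta+\beta g_j(\theta)/h_j(\theta)\in(0,1)$. For each $m\ge1$, there is a plan $h'\in C_{d+4m}$, spanned by $g$ and $h$, with $h'(\theta)=\nu^mh(\theta)$ and $h'(\phi)=h(\phi)$.
\end{lemma}
\begin{proof}
It is enough to treat $m=1$, because the pair $(\nu g,h')$ then satisfies the hypotheses again, with the same $\nu$.

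Since $C_{d+4}$ is compact and the conclusion is preserved under limits, we may perturb $g$ and $h$ within $C_d$. We make three perturbations, each much smaller than the one before. First, scale $g$ down, so that the last inequality in \eqref{eq:phi} is strict. Second, mix a little of $f(\theta)$ into $g$ and a little of $f(\phi)$ into $h$. All inequalities in \eqref{eq:theta} and \eqref{eq:phi} are now strict. Third, by Lemma \ref{lem:basic}(C), mix a little of some $c\in C_1$ into $g$ so that
\begin{equation}\label{eq:generic}
g_i(\theta)h_i(\phi)\ne g_i(\phi)h_i(\theta).
\end{equation}

Let $p=\beta g+(1-\beta)h$. We will find $\bar h\in C_{d+3}$, spanned by $g$ and $h$, with
\[
\bar h(\theta)=p(\theta),\qquad \bar h(\phi)=h(\phi).
\]
This suffices. Indeed, $p_j(\theta)=\nu h_j(\theta)$ and $h_j(\phi)>\nu h_j(\phi)$, so we can take $h'=[\nu h,\bar h]_j$, with the tie at $\theta$ going to $\nu h$.

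Note that $p_i(\theta)>h_i(\theta)$. If $g_i(\phi)\le h_i(\phi)$, take $\bar h=[h,p]_i$, with a tie at $\phi$ going to $h$. Otherwise let $\lambda=h_i(\phi)/g_i(\phi)\in(0,1)$. Player $i$ is indifferent between $\lambda g$ and $h$ at $\phi$. By \eqref{eq:generic}, she is not indifferent at $\theta$.

\emph{Case (1) $\lambda g_i(\theta)>h_i(\theta)$:} Let $q=[h,\lambda g]_i$, with the tie at $\phi$ going to $h$. It agrees with $\lambda g$ at $\theta$ and with $h$ at $\phi$. We have $g_j(\theta)>0$, and $\beta\ge\frac12$ gives $g_j(\phi)<h_j(\phi)$. So $[q,g]_j$ agrees with $g$ at $\theta$ and with $h$ at $\phi$. Take $\bar h=\beta[q,g]_j+(1-\beta)h$.

\emph{Case (2) $\lambda g_i(\theta)<h_i(\theta)$:} Let $q=[h,\lambda g]_i$, now with the tie at $\phi$ going to $\lambda g$. It agrees with $h$ at $\theta$ and with $\lambda g$ at $\phi$. Put
\[
q'=\beta g+(1-\beta)q,\qquad q''=\beta\lambda g+(1-\beta)h.
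\]
With $\gamma=\beta(1-\lambda)+(1-\beta)\lambda\in(0,\beta]$, we have
\begin{align*}
q'_j(\theta)-q''_j(\theta)&=\beta(1-\lambda)g_j(\theta)>0,\\
q''_j(\phi)-q'_j(\phi)&=(1-\beta)h_j(\phi)-\gamma g_j(\phi)>0.
\end{align*}
Hence $[q',q'']_j$ equals $q'(\theta)=p(\theta)$ at $\theta$, and $q''(\phi)$ at $\phi$. Since $q''_i(\phi)=h_i(\phi)$, we can take $\bar h=[h,[q',q'']_j]_i$, with the tie at $\phi$ going to $h$. \qed
\end{proof}

\begin{corollary}\label{cor:cap}
Let $\theta\ne\phi$ and $g,h\in C_d$ with $d\ge1$. Suppose that $g$ is correct at $\theta$, that $h(\phi)$ is IR at $\phi$, and that player $j$ has $h_j(\phi)>0$ and $h_j(\phi)\ge g_j(\phi)$. Let $0<\kappa\le x_j^\theta$ and $m=\lceil2+2\ln(1/\kappa)\rceil$. Then some $h'\in C_{d+4m}$, spanned by $g$ and $h$, has $h'(\phi)=h(\phi)$ and $h'_j(\theta)\le x_j^\theta$.
\end{corollary}
\begin{proof}
We may assume $h_j(\theta)>x_j^\theta$. If $h_k(\theta)<0$ for some $k$, take $h'=[h,0]_k$, with a tie at $\phi$ going to $h$. Otherwise $h_j(\theta)\le1$, so $r=x_j^\theta/h_j(\theta)$ lies in $[\kappa,1)$. By Pareto optimality, $h_i(\theta)<g_i(\theta)$ for some $i$. Apply Lemma \ref{lem:shrink} with $\beta=\frac12$, which gives $\nu=(1+r)/2$. Since $r\ln(1/r)\le1-r$,
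\[
\nu^m\le e^{-m(1-r)/2}\le e^{-(1-r)(1+\ln(1/r))}\le r,
\]
as required. \qed
\end{proof}

\subsection{Merging plans}
A \emph{prize plan} for $\phi\in\Sigma$ is a plan that is correct on $\Sigma\setminus\{\phi\}$ and pays $U^\phi(w^\phi)$ at $\phi$. Suppose that $g\in C_d$ is correct on $\Sigma$ and that $h\in C_d$ satisfies
\begin{equation}\label{eq:prize}
h(\phi)=w^\phi,\qquad h_n(\theta)\le x_n^\theta\quad\text{for all }\theta\in\Sigma\setminus\{\phi\}.
\end{equation}
Then $C_{d+1}$ contains a prize plan for $\phi$. If $x_n^\phi=1$, it is $g$ itself. Otherwise it is the limit of $[g,(1-\varepsilon)h]_n$ as $\varepsilon\to0$.

\begin{proposition}\label{prop:lex}
Let $f$ be the lexicographic maxmin solution and $|\Sigma|\le n$. Then $C_{10n-7}$ contains a plan that is correct on $\Sigma$, and a prize plan for each $\phi\in\Sigma$.
\end{proposition}
\begin{proof}
\emph{Part (A): a correct plan.} We show by induction on $|S|$ that, for each nonempty $S\subseteq\Sigma$, some plan in $C_{2n+2(|S|-1)}$ is correct on $S$. If $|S|=1$, a constant plan will do.

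Let $|S|\ge2$. For each $\psi\in S$, take a plan $g^\psi$ that is correct on $S\setminus\{\psi\}$. We may assume that $g^\psi$ is not correct at $\psi$. Call $i$ a \emph{loser} at $\psi$ if $g_i^\psi(\psi)<x_i^\psi$, and a \emph{gainer} at $\psi$ if $g_i^\psi(\psi)>x_i^\psi$. By Pareto optimality, every $\psi\in S$ has a loser.

Suppose that some $i$ is a loser at $\theta$ and is not a gainer at some $\psi\ne\theta$. Then $[g^\theta,g^\psi]_i$, with a tie at $\psi$ going to $g^\theta$, is correct on $S$.

So assume that a loser at one profile of $S$ is a gainer at all the others. Among the pairs $(\theta,i)$ with $i$ a loser at $\theta$, choose one that minimizes $x_i^\theta$. Pick $t$ with
\[
\max\{0,g_i^\theta(\theta)\}<t<x_i^\theta.
\]
By Lemma \ref{lem:fair} and minimality, any gainer $j$ at any $\psi\in S$ has $x_j^\psi>t$. This applies to $i$ at every $\psi\ne\theta$. Hence $q=[g^\theta,te^i]_i$ is correct on $S\setminus\{\theta\}$. At $\theta$ it agrees with $te^i$, and so gives everybody at most $t$.

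Take any $\psi\in S\setminus\{\theta\}$ and a loser $j$ at $\psi$. She is a gainer at $\theta$, so $q_j(\theta)\le t<x_j^\theta$. Thus she strictly prefers $g^\psi$ to $q$ at $\theta$, and $q$ to $g^\psi$ at $\psi$. Both plans are correct on the rest of $S$. Therefore $[q,g^\psi]_j$ is correct on $S$. This completes the induction.

\emph{Part (B): a prize plan.} Part (A) gives a plan in $C_{4n-2}\subseteq C_{10n-8}$ that is correct on $\Sigma$. It remains to find $h\in C_{10n-8}$ satisfying \eqref{eq:prize}. By Lemma \ref{lem:basic}(A), we can start with a plan $h\in C_{2n}$ that is IR everywhere and has $h(\phi)=w^\phi$. Keeping these two properties, we treat the profiles $\theta\ne\phi$ in decreasing order of $x_n^\theta$.

Let $\tau=x_n^\theta$. If $h_n(\theta)\le\tau$, there is nothing to do. Otherwise $r=\tau/h_n(\theta)$ lies in $[\tau,1)$, and Lemma \ref{lem:fair} gives a player $i$ with $h_i(\theta)<\tau$. The hypotheses of Lemma \ref{lem:shrink} hold with $g=\tau e^i$, $j=n$ and $\beta=1/(1+\tau)$, and
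\[
\nu\le\frac{\tau+r}{1+\tau}\le\frac{2r}{1+r}\le\sqrt r.
\]
So $m=2$ gives a plan $h'$ with $h'_n(\theta)\le\tau$, and we replace $h$ by $h'$.

The new plan is spanned by $g$ and the old one, so it is IR everywhere. At each profile $\psi$ treated earlier, we have $g_n(\psi)\le\tau\le x_n^\psi$, so the inequality in \eqref{eq:prize} is preserved there. Each profile costs at most eight moves, and we end in $C_{2n+8(n-1)}$. \qed
\end{proof}

\begin{proposition}\label{prop:general}
Let $f$ be admissible, with $x_i^\psi\ge\kappa>0$ for all $i$ and all $\psi\in\Sigma$. For some $d=O(|\Sigma|\log(2/\kappa))$, the set $C_d$ contains a plan that is correct on $\Sigma$, and a prize plan for each $\phi\in\Sigma$.
\end{proposition}
\begin{proof}
We again construct a plan that is correct on $S\subseteq\Sigma$ by induction on $|S|$, starting from constant plans. Take distinct $\theta,\phi\in S$, a plan $g$ correct on $S\setminus\{\phi\}$, and a plan $h$ correct on $S\setminus\{\theta\}$. If $g$ is correct at $\phi$, we are done. Otherwise $g_j(\phi)<h_j(\phi)$ for some $j$, by Pareto optimality.

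Let $h'$ be given by Corollary \ref{cor:cap}, and consider $[g,h']_j$, with a tie at $\theta$ going to $g$. It is correct at $\theta$ and at $\phi$. At any other $\psi\in S$, both $g$ and $h$ pay $x^\psi\gg0$, so $h'$ pays $\alpha x^\psi$ for some $\alpha\le1$. Hence $[g,h']_j$ is correct there too. The step costs $O(\log(2/\kappa))$ moves.

For the prize plan, let $g$ be correct on $\Sigma$ and start from $h=w^\phi$. Apply Corollary \ref{cor:cap} with $j=n$ at each $\theta\ne\phi$ in turn. Each new plan is spanned by $g$ and the previous one, so earlier inequalities are preserved. We end with \eqref{eq:prize}. \qed
\end{proof}

\subsection{The Voting mechanism}
Plans in $C_d$ are only limits of equilibrium outcomes. We remove the error with the following game, in which $F$ is a finite mechanism and $X$ is a finite menu of lotteries or finite mechanisms.

\medskip
\noindent\textbf{Voting mechanism $V(F,X)$}

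\emph{Round 1:} Player $n$ proposes an item of $X$.

\emph{Round 2:} Players $1,\dots,n$ in turn accept or reject it. At the first rejection, $F$ is played. If all accept, the item is carried out.
\medskip

Fix a profile. Suppose that all equilibria of $F$ pay $v$, and that all equilibria of the proposed item pay $y$. Backward induction through Round 2 gives three facts.
\begin{enumerate}[(V1)]
\item If $y\gg v$, the item is accepted in every equilibrium.
\item If $y_k<v_k$ for some $k$, it is rejected in every equilibrium, since $k$ can secure $v_k$.
\item If $y\ge v$, it is accepted in some pure equilibrium.
\end{enumerate}
For (V3), it is enough that one pure equilibrium of the item pays $y$.

\begin{lemma}\label{lem:round}
Suppose that $C_d$ contains a plan that is correct on $\Sigma$, and a prize plan for each $\phi\in\Sigma$. Then there are finite mechanisms $G(\Sigma)$ and $W(\Sigma,\phi)$, of length at most $d+n+3$, such that:
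\begin{enumerate}[(A)]
\item at each $\theta\in\Sigma$, all equilibria of $G(\Sigma)$ pay $x^\theta$;
\item at each $\theta\in\Sigma\setminus\{\phi\}$, all equilibria of $W(\Sigma,\phi)$ pay $x^\theta$;
\item at $\phi$, some pure equilibrium of $W(\Sigma,\phi)$ pays $U^\phi(w^\phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\{f(\psi),w^\psi:\psi\in\Sigma\}$, and let $g\in C_d$ be correct on $S\subseteq\Sigma$. By Pareto optimality and finiteness, there is an $\eta\in(0,\frac12)$ with the following property: if an item of $X$ pays $y\ne x^\theta$ at some $\theta\in S$, then $y_k<(1-\eta)x_k^\theta$ for some $k$.

Take a strict $F$ of length at most $d$ whose plan is very close to $(1-\eta)g$, and let $v^\theta$ be what it pays at $\theta$. For $\theta\in S$, we then have $v^\theta\ll x^\theta$, and each $y$ as above has $y_k<v_k^\theta$ for some $k$. By (V1) and (V2), the items that pay $x^\theta$ are accepted and all others are rejected. Player $n$ therefore proposes an item that pays $x^\theta$. Applied to the correct plan and to the prize plan, the mechanism $V(F,X)$ gives (A) and (B).

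For (C), let $g$ be the prize plan, $S=\Sigma\setminus\{\phi\}$ and $w=w^\phi$. We first arrange that
\begin{equation}\label{eq:below}
0\le v^\phi\le U^\phi(w).
\end{equation}
If $U^\phi(w)\gg0$, this holds once the approximation is close enough. Otherwise $U_k^\phi(w)=0$ for some $k$. Choose $\mu\in(0,1)$ so small that
\[
\mu U_k^\theta(f(\phi))<x_k^\theta\quad\text{and}\quad \mu U_n^\theta(w)<\tfrac12x_n^\theta\qquad\text{for all }\theta\in S.
\]
The plan $g'=[g,\mu f(\phi)]_k$ agrees with $g$ on $S$ and equals $\mu f(\phi)$ at $\phi$. Take a strict $F'$ very close to $(1-\eta)g'$, and let $F$ be player $n$'s choice between $F'$ and $\mu w$. She strictly prefers $F'$ on $S$, and $\mu w$ at $\phi$. So (B) is unaffected and \eqref{eq:below} holds. This $F$ has length at most $d+2$.

By \eqref{eq:below} and (V3), we may let $w$ be accepted at $\phi$. After every other proposal, fix any pure equilibrium. Its outcome is IR, because each voter can secure her coordinate of $v^\phi\ge0$. It thus gives player $n$ at most $1$, and proposing $w$ is optimal. \qed
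\end{proof}

\section{The outer mechanism: a round of announcements}\label{sec:outer}
\subsection{Defining the outer mechanism}
Let $f$ be admissible on $\Theta$. For each nonempty $\Sigma\subseteq\Theta$ with $|\Sigma|\le n$, fix the mechanisms of Lemma \ref{lem:round}. We obtain the plans from Proposition \ref{prop:lex} if $f$ is the lexicographic maxmin solution, and from Proposition \ref{prop:general} otherwise.

\medskip
\noindent\textbf{Announcement mechanism $M(f)$}

\emph{Round 1:} Players $1,\dots,n$ in turn announce profiles $\theta^1,\dots,\theta^n\in\Theta$. In the same move, player $n$ says whether she claims the prize. If all the profiles coincide, the game ends with $f(\theta^1)$.

\emph{Round 2:} Each player in turn may quit, which ends the game with $s^*$.

\emph{Round 3:} Let $\Sigma=\{\theta^1,\dots,\theta^n\}$. If player $n$ claimed the prize and nobody else announced $\theta^n$, then $W(\Sigma,\theta^n)$ is played. Otherwise $G(\Sigma)$ is played.

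\subsection{Analyzing the outer mechanism}
\begin{lemma}\label{lem:outer}
$M(f)$ implements $f$. At every profile, it has a pure equilibrium in which all players tell the truth and the game ends after Round 1.
\end{lemma}
\begin{proof}
Let $\theta$ be the true profile and $x=x^\theta$. The subgames that follow Round 1 are finite, so they have pure equilibria. They have three further properties.
\begin{enumerate}[(F1)]
\item If one of the first $n-1$ players announced $\theta$, or player $n$ announced it without a claim, then all equilibria pay $x$.
\item If player $n$ alone announced $\theta$ and claimed the prize, then some pure equilibrium pays $U^\theta(w^\theta)$.
\item If the announcements do not all coincide, then every equilibrium gives player $n$ at most $1$.
\end{enumerate}
The first two follow from Lemma \ref{lem:round}. Quitting is strictly worse than continuing in (F1), and no better in (F2). The third holds because the option to quit makes every equilibrium outcome IR.

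\emph{Part (A): all equilibria pay $x$.} By (F1), player $i$ can obtain $x_i$ when it is her turn to announce, whatever was said before. So any equilibrium pays at least $x$. By Pareto optimality, it pays exactly $x$.

\emph{Part (B): a pure equilibrium exists.} Fix a pure equilibrium of each subgame after Round 1, using the one in (F2) where it applies.

If $\theta$ has already been announced, all actions of player $n$ pay $x$, and we let her announce $\theta$. If not, announcing $\theta$ with a claim gives her $1$. By (F3), the only way to get more is to complete a unanimous announcement of $\theta^1$. We let her do that if it is possible and gives her more than $1$. Otherwise she announces $\theta$ with a claim. This strategy is optimal.

Once $\theta^1$ is fixed, the final payoff is now one of the three vectors $x$, $U^\theta(w^\theta)$ and $U^\theta(f(\theta^1))$. Working backwards, players $n-1,\dots,2$ therefore have optimal announcements at all their nodes. We let them announce $\theta$ whenever it is optimal.

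Whatever player 1 announces, each other player $i$ now gets at least $x_i$, as in Part (A). By Pareto optimality, player 1 gets at most $x_1$. So announcing $\theta$ is optimal for her, and the others then announce $\theta$ as well. \qed
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge2$, every finite $A$ and every status quo, the lexicographic maxmin solution is implemented on the full domain by a mechanism of length at most $13n$. At every profile, some pure equilibrium ends after $n$ moves.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:outer}. By Proposition \ref{prop:lex} and Lemma \ref{lem:round}, the length is at most $2n+(10n-7)+n+3=13n-4$. \qed
\end{proof}

\begin{remark}\label{rem:chance}
Theorem \ref{thm:main} also holds without chance nodes. For a sequence $\omega$ of players, define $C_\omega$ like $C_d$, using strict mechanisms without chance nodes in which the players move in the order $\omega$. Moves with a single action are allowed. Two such mechanisms can be mixed by letting each mover act in both at once and mixing the two leaves reached. So $C_\omega$ is convex.

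In the proof of Theorem \ref{thm:main}, two nonconstant plans are mixed only when Lemma \ref{lem:shrink} is applied in Part (B) of Proposition \ref{prop:lex}. Let $\omega=(1,\dots,n,n,\dots,1)$. After merging consecutive moves of one player, $C_\omega$ contains the initial $h$, all the $e^i$, and the plans in the proof of Lemma \ref{lem:basic}(C). Each shrinking step prepends $(j,i,j,i)$ to the current order, so the count of moves is unchanged.
\end{remark}

\begin{theorem}\label{thm:general}
Every admissible solution, on any subset of the full domain, is implemented by some mechanism. If the solution always gives every player at least $\kappa>0$, the length can be taken to be $O(n\log(2/\kappa))$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:outer}. The length bound follows from Proposition \ref{prop:general} and Lemma \ref{lem:round}. \qed
\end{proof}

Without a uniform $\kappa$, each play is finite, but we claim no common bound. The theorem covers the Nash solution with any positive weights, and every strictly IR selection of relative utilitarian optima. For the symmetric Nash solution, one can take $\kappa=1/n$.

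\subsection{Limits of implementation}
\begin{theorem}\label{thm:limits}
\begin{enumerate}[(A)]
\item Let $s^*\in A$ and $|A|\ge3$. There is a profile with the following property. In any mechanism that implements the lexicographic maxmin solution on the full domain, every pure equilibrium at this profile has all $n$ players move with probability one.
\item There is a Pareto optimal, individually rational solution on a domain of two profiles that no mechanism implements.
\end{enumerate}
\end{theorem}
\begin{proof}
All plays are finite, so we may argue by induction from the leaves of the tree.

\emph{Part (A):} Let $a,b$ be distinct alternatives other than $s^*$. Consider the profile at which everybody values $a$ at $1$ and all other alternatives at $0$. A pure equilibrium $\sigma$ at this profile yields $a$ with certainty. Let $\pi$ be the probability that player $k$ does not move under $\sigma$.

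Now let $k$ value $a$ at $-R$ and $b$ at $1$, where $R>0$. After normalization, this is a profile in the full domain. Let $\sigma'$ be a pure equilibrium there. Its outcome is IR, so it yields $a$ with probability at most $1/(R+1)$.

From any node, the probability of $a$ under $\sigma'$ is at least the probability under $\sigma$ that $a$ results and $k$ makes no further move. This is clear at leaves and at nodes of $k$. It passes to chance nodes by averaging. It passes to nodes of the other players because, under $\sigma'$, they maximize the probability of $a$. At the root we get $\pi\le1/(R+1)$ for every $R$, so $\pi=0$.

\emph{Part (B):} Let $n=2$ and $A=\{s^*,a,b\}$. At $\theta$, let $a$ pay $(1,0)$ and $b$ pay $(\frac12,1)$. At $\phi$, let $a$ pay $(1,\frac12)$ and $b$ pay $(0,1)$. Set $f(\theta)=a$ and $f(\phi)=b$. An implementing mechanism would have a pure equilibrium at $\theta$ with outcome $a$, and one at $\phi$ with outcome $b$. Fix these two equilibria.

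Call a node \emph{separated} if its outcome at $\theta$ puts no weight on $b$, and its outcome at $\phi$ puts no weight on $a$. We claim that both outcomes of a separated node are $s^*$. Since the root is separated, this is a contradiction.

The claim is clear at leaves, and it passes to chance nodes. Consider a separated node of player 2, who picks the child $c$ at $\theta$ and the child $c'$ at $\phi$. At $\theta$ she gets $0$ from $c$, and hence $0$ from $c'$. So $c'$ is separated, and both its outcomes are $s^*$. At $\phi$ she therefore gets $0$ from $c'$, and hence $0$ from $c$. So $c$ is separated, and both its outcomes are $s^*$. Nodes of player 1 are symmetric. \qed
\end{proof}

\section{Discussion}
The lexicographic maxmin solution can be implemented without the surplus-grabbing assumption, and the least length of a mechanism that does so is $\Theta(n)$. The assumption is also unnecessary for all other admissible solutions and for the Kalai-Smorodinsky solution.

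Our mechanism is short, but it is not small. Announcements are whole profiles, and the trees that follow a disagreement may have exponentially many nodes. It would be interesting to know whether linear length is possible with bids as simple as those of \cite{gk}. We also do not know whether the factor $\log(2/\kappa)$ in Theorem \ref{thm:general} is tight. The question in \cite{gk} about players who are uncertain of one another's utilities remains open.

\appendix
\section{The Kalai-Smorodinsky Solution}\label{app:ks}
Let $t^\theta=\max_l\min_iU_i^\theta(l)$. As in \cite{gk}, the Kalai-Smorodinsky solution selects a lottery $z^\theta$ that pays $(t^\theta,\dots,t^\theta)$. It need not be Pareto optimal, so Theorem \ref{thm:general} does not apply.

\begin{theorem}
The Kalai-Smorodinsky solution is implemented by some mechanism on the set of all profiles at which $z^\theta$ exists.
\end{theorem}
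We claim no bound on the length. The idea is to implement a different, admissible solution if everybody lies, chosen so that some player dislikes it.

\begin{proof}
\emph{Step 1: the penalty solution.} If $t^\theta=1$, put $p^\theta=z^\theta$.

If $t^\theta<1$, take a player $k$ whose lexicographic maxmin payoff is $t^\theta$. Average a lexicographic maxmin lottery with an ideal lottery of $k$, and let $p^\theta$ be a Pareto optimal lottery that weakly dominates this average. It is strictly IR and gives $k$ more than $t^\theta$. By Lemma \ref{lem:fair}, some player $a=a(\theta)$ has $U_a^\theta(p^\theta)<t^\theta$. Mixing in the same way, with most of the weight on an ideal lottery of $a$, gives a Pareto optimal, strictly IR lottery $r^\theta$ with $U_a^\theta(r^\theta)$ as close to $1$ as we like. So we can choose $r^\theta$ and $\mu^\theta\in(0,t^\theta)$ with
\begin{equation}\label{eq:ks}
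U_a^\theta(p^\theta)<U_a^\theta(\mu^\theta r^\theta),\qquad U^\theta(\mu^\theta r^\theta)\ll U^\theta(z^\theta).
\end{equation}
The solution $\theta\mapsto p^\theta$ is admissible. Below, $G$, $W$ and the prizes refer to this solution.

\emph{Step 2: scaled targets.} Let $\Sigma$ be finite. For $\psi\in\Sigma$, let $q^\psi$ be Pareto optimal and strictly IR at $\psi$, and let $\alpha^\psi\in(0,1]$, with $\alpha^\psi=1$ whenever $t^\psi=1$. We claim that a plan in some $C_d$ pays $U^\psi(\alpha^\psi q^\psi)$ at every $\psi$.

We use induction on the number of $\psi$ with $\alpha^\psi<1$. If there are none, this is Proposition \ref{prop:general}. Suppose $\alpha^\theta<1$. By Step 1, there are at least two Pareto optimal, strictly positive payoff vectors at $\theta$. By induction, there are plans $g,g'$ with the required payoffs away from $\theta$, such that at $\theta$ the plan $g$ pays $U^\theta(q^\theta)$ and $g'$ pays a different vector of this kind.

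Choose $i,j$ with $g'_i(\theta)>g_i(\theta)$ and $g_j(\theta)>g'_j(\theta)$. For $\lambda<1$ close to $1$, replace $(g,g')$ by
\[
\bigl([g',\lambda g]_j,\ [g,\lambda g']_i\bigr).
\]
This multiplies both payoff vectors at $\theta$ by $\lambda$ and changes no others. Take $\lambda=(\alpha^\theta)^{1/m}$ with $m$ large, and repeat $m$ times. This proves the claim.

By approximating $(1-\eta)$ times such a plan, we get strict mechanisms whose payoffs are arbitrarily close to the targets and smaller in every coordinate. We say that they pay \emph{just under} the targets.

\emph{Step 3: the finite games.} Let $T\subseteq\{\theta\in\Sigma:t^\theta<1\}$. For $\theta\in T$, let $F^\theta$ pay just under $\mu^\theta r^\theta$ at $\theta$, and just under $p^\psi$ at each $\psi\ne\theta$. Put $H^\theta=V(F^\theta,\{z^\theta\})$. By (V1), it pays $U^\theta(z^\theta)$ at $\theta$. At $\psi\ne\theta$, as in Lemma \ref{lem:round}, the item is accepted if it pays $U^\psi(p^\psi)$ and rejected otherwise. So $H^\theta$ has a unique payoff at $\psi$, which either equals $U^\psi(p^\psi)$ or is smaller in every coordinate.

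Let $L$ pay just under $\mu^\theta r^\theta$ at each $\theta\in T$, and just under $p^\psi$ at each $\psi\notin T$. Define
\[
K=V\bigl(L,\ \{G(\Sigma)\}\cup\{H^\theta:\theta\in T\}\bigr).
\]
At $\theta\in T$, by \eqref{eq:ks}, the item $H^\theta$ is accepted, and (V2) for player $a(\theta)$ shows that all other items are rejected. So $K$ pays $U^\theta(z^\theta)$. At $\psi\notin T$, the item $G(\Sigma)$ is accepted. The payoffs of $L$ and of the other items either equal $U^\psi(p^\psi)$ or are worse for everybody. So $K$ pays $U^\psi(p^\psi)$.

For $\phi\in\Sigma\setminus T$, we also need a prize version $K^\phi$. If $t^\phi=1$, take $K^\phi=K$. Otherwise make three changes: replace $G(\Sigma)$ by $W(\Sigma,\phi)$, make $L$ pay just under $\varepsilon p^\phi$ at $\phi$, and after a rejection let player $n$ choose between $L$ and $\varepsilon w^\phi$. For small $\varepsilon$, she chooses $\varepsilon w^\phi$ at $\phi$ and $L$ on the rest of $\Sigma$. The payoffs away from $\phi$ are unchanged. At $\phi$, the last paragraph of the proof of Lemma \ref{lem:round}, with $W(\Sigma,\phi)$ as the proposed item, gives a pure equilibrium that pays $U^\phi(w^\phi)$.

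\emph{Step 4: the mechanism.} The players announce profiles in two passes. In her second announcement, player $n$ may claim the prize. Then each player in turn may quit. Let $\Sigma$ be the set of all announced profiles, and $T$ the set of first-pass profiles $\theta$ with $t^\theta<1$. If the prize was claimed with a profile $\phi$ not announced before, $K^\phi$ is played. Otherwise $K$ is played.

Let $\theta$ be the true profile. If it is announced in the first pass, every continuation equilibrium pays $U^\theta(z^\theta)$, whatever is announced later. If it is not, then (F1)--(F3) hold for the second pass with $x=U^\theta(p^\theta)$, and (F3) holds without exception. The proof of Lemma \ref{lem:outer} then shows that the subgame has a pure equilibrium and that all its equilibria pay $U^\theta(p^\theta)$.

The first pass thus leads to at most two payoff vectors, so backward induction gives a pure equilibrium. If $t^\theta=1$, the two vectors coincide. Otherwise player $a(\theta)$ strictly prefers $U^\theta(z^\theta)$ and can force it by telling the truth in the first pass. Hence all equilibria pay $U^\theta(z^\theta)$. \qed
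\end{proof}

\end{document}
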